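\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}

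\title{Monogenic Galois fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for almost every odd integer $n$, no Galois number field of degree $n$ has a power integral basis, whatever its Galois group. This solves Hasse's problem for Galois fields in almost all odd degrees. We also determine the monogenic Galois fields whose degree is a power of a prime $\ell\equiv1\pmod4$, and we bound the ramification of nilpotent subfields of degree prime to $6$ in terms of the index of a generator.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n$. It is called \emph{monogenic} if $\cO_K=\Z[\theta]$ for some $\theta$.

Hasse asked for a characterization of the monogenic fields. (See the appendix of \cite{EG24} and the survey \cite{Gaa24}.) In \cite{Gra86a}, M.-N.~Gras gave the answer for Galois fields of prime degree at least five:

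\begin{theorem}[Gras]\label{gras}
A Galois number field of prime degree $\ell\geq5$ is monogenic if and only if $p=2\ell+1$ is prime and the field is $\Q(\zeta_p+\zeta_p^{-1})$.
\end{theorem}

In \cite{Gra86b}, she showed that there are only finitely many monogenic abelian fields of any given degree prime to $6$. Further abelian fields are treated in \cite{Gra84}. In \cite{MN04}, Motoda and Nakahara showed that multiquadratic fields of degree at least $16$ are not monogenic.

These results concern abelian fields. We know of no earlier result that covers all Galois fields of degree $n$ for a set of integers $n$ of positive density. Our main theorem does this for almost all odd~$n$:

\begin{theorem}\label{main}
The number of odd integers $n\leq X$ for which there is a monogenic Galois number field of degree $n$ is $o(X)$ as $X\to\infty$.
\end{theorem}

The exceptional set is infinite, since it contains $(p-1)/2$ for every prime $p\equiv3\pmod4$. Theorem~\ref{criterion} gives an explicit criterion that can be checked for an individual $n$.

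Prime powers have density zero, so Theorem~\ref{main} says nothing about them. In section~\ref{nilpotent-section}, we extend Theorem~\ref{gras} as follows, again with no assumption on the Galois group:

\begin{theorem}\label{prime-power}
Let $n>1$ be a power of a prime $\ell\equiv1\pmod4$. A Galois number field of degree $n$ is monogenic if and only if $p=2n+1$ is prime and the field is $\Q(\zeta_p+\zeta_p^{-1})$.
\end{theorem}

For powers of the other primes $\ell\geq5$, we only obtain finiteness. This follows from the next bound, in which $K$ need not be Galois or monogenic.

\begin{theorem}\label{nilpotent}
Let $K=\Q(\theta)$ have degree $n$, with $\theta\in\cO_K$. Let $L\subseteq K$ be a Galois number field whose Galois group is nilpotent of order $d$ prime to $6$. Then the product of the primes ramified in $L$ is at most
\[
\left(2^{n+1}\,[\cO_K:\Z[\theta]]^2\right)^d.
\]
In particular, in each degree prime to $6$ there are only finitely many monogenic Galois fields with nilpotent Galois group.
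\end{theorem}

In section~\ref{invariants-section}, we attach to $\theta$ and to a Galois subfield $L$ of $K$ one nonzero integer $\Delta(g)$ for each nontrivial element $g$ of $\Gal(L|\Q)$. If $\cO_K=\Z[\theta]$, then $|\Delta(g)|$ depends only on the cyclic group generated by $g$. The signs depend on $g$ itself. They satisfy congruences that involve both the inertia group of a prime and its tame character, that is, its ramification type in the sense of Gundlach \cite[section 2]{Gun22}.

Congruences of this kind were introduced by M.-N.~Gras for abelian fields. A local approach to them is due to Lenstra and to Cougnard \cite{Cou88}, and G.~Gras extended them to a much more general setting in \cite{GGr88}. The congruences in section~\ref{invariants-section} should be regarded as variants of these, and we claim no novelty for them. Theorem~\ref{nilpotent} is a direct application. The other two theorems need further arguments.

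In section~\ref{abelian-section}, we compare the signs at different primes to restrict the abelian subfields of monogenic fields of odd degree. For a typical odd degree, this forces the abelianized Galois group to be cyclic and produces a prime $p$ that is totally ramified in the corresponding field. In section~\ref{criterion-section}, we pass to a metabelian quotient in which the inertia group of $p$ is its own normalizer. The congruences then place a large difference set inside a coset of a small subgroup of $\F_p^\times$, and a theorem of Hanson and Petridis \cite{HP21} yields $p-1\mid2n$. In section~\ref{density-section}, we conclude using the theorem of Erd\H{o}s and Wagstaff \cite{EW80} that few integers have a large divisor of the form $p-1$.

The sign argument gives no information in even degree. We leave open whether Theorem~\ref{main} holds for even $n$.

\paragraph{Notation} Number fields are subfields of $\overline\Q$, and a Galois field is a Galois extension of $\Q$. For every prime number $p$, we fix a prime $\fP$ above $p$ in the ring of all algebraic integers, and we identify its residue field with $\overline\F_p$. We write $\mu_d$ for the group of $d$-th roots of unity in $\overline\F_p$ and $C_d$ for the cyclic group of order $d$. The different of an extension $K|L$ is $\fD_{K|L}$, and $\ind(\theta)=[\cO_K:\Z[\theta]]$.

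\section{Invariants}\label{invariants-section}

Throughout this section, $K=\Q(\theta)$ is any number field of degree $n$, with $\theta\in\cO_K$, and $L\subseteq K$ is a Galois field with group $G$. Put $k=[K:L]$, and let $f\in\cO_L[T]$ be the minimal polynomial of $\theta$ over $L$. We let $G$ act on polynomials through their coefficients. The polynomial $P=\prod_{g\in G}gf$ is the minimal polynomial of $\theta$ over $\Q$. As $P$ is separable, we have $(gf)(\theta)\neq0$ for $g\neq1$.

\begin{definition}
For $1\neq g\in G$, let
\[
\delta_g=(gf)(\theta)\in\cO_K\qquad\textnormal{and}\qquad\Delta(g)=\Nm_{K|\Q}(\delta_g)\in\Z\setminus\{0\}.
\]
\end{definition}

\begin{example}
If $L=K$, then $\delta_g=\theta-g\theta$.
\end{example}

\begin{lemma}\label{sign}
We have $\Delta(g^{-1})=(-1)^n\Delta(g)$.
\end{lemma}
\begin{proof}
The relative norm $\Nm_{K|L}(\delta_g)$ is the resultant $\Res(f,gf)$, and
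\[
g\left(\Res(f,g^{-1}f)\right)=\Res(gf,f)=(-1)^k\Res(f,gf).
\]
Now take the norm from $L$ to $\Q$.
\end{proof}

For $g\neq1$, let $\fa_g$ be the ideal of $\cO_L$ generated by the elements $gc-c$ with $c\in\cO_L$. A prime of $L$ divides $\fa_g$ if and only if its inertia group contains $g$. We have $h(\fa_g)=\fa_{hgh^{-1}}$ for all $h\in G$. The identity $g^ac-c=\sum_{i=0}^{a-1}(g-1)g^ic$ shows that $\fa_{g^a}\subseteq\fa_g$, so $\fa_g$ depends only on the group $\langle g\rangle$.

\begin{lemma}\label{ideals}
There are integral ideals $\fc_g$ of $\cO_K$ such that
\[
\delta_g\cO_K=\fa_g\fc_g\qquad\textnormal{and}\qquad\prod_{g\neq1}\Nm(\fc_g)\ \textnormal{ divides }\ \ind(\theta)^2.
\]
\end{lemma}
\begin{proof}
The element $\delta_g=(gf-f)(\theta)$ lies in $\fa_g\cO_K$, which gives $\fc_g$. Hilbert's formula for the different \cite[chapter IV, Proposition 4]{Ser79} says that $\prod_{g\neq1}\fa_g=\fD_{L|\Q}$. Moreover, $f'(\theta)\in\fD_{K|L}$. Hence,
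\[
P'(\theta)=f'(\theta)\prod_{g\neq1}\delta_g
\]
is divisible by $\fD_{K|\Q}\prod_{g\neq1}\fc_g$. Its norm is $\pm\ind(\theta)^2\Nm(\fD_{K|\Q})$.
\end{proof}

Let $p$ be a prime number, let $\fq=\fP\cap\cO_L$, and let $\pi$ be a uniformizer at $\fq$. We write $I=I_p\subseteq G$ for the inertia group of $\fq$ and
\[
\gamma=\gamma_p:I\to\overline\F_p^\times,\qquad g\mapsto g(\pi)/\pi\bmod\fq
\]
for its tame character. The kernel of $\gamma$ is the Sylow $p$-subgroup of $I$. For a tamely ramified prime, the pair $(I,\gamma)$ represents the ramification type defined in \cite[section 2]{Gun22}.

For an integer $a\geq1$, put $[a](x)=1+x+\cdots+x^{a-1}$.

\begin{lemma}\label{congruence}
Let $1\neq g\in G$.
\begin{enumerate}[label=\alph*)]
\item If all conjugates of $t\in G$ lie in $I$ and $tg\neq1$, then $\Delta(tg)\equiv\Delta(g)\pmod p$.
\item Let $a\geq1$ be prime to the order of $g$. Assume that all conjugates of $g^{a-1}$ lie in $I$ and that $p\nmid\ind(\theta)$. Then
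\[
\frac{\Delta(g^a)}{\Delta(g)}\equiv\prod_{\substack{h\in G:\\hgh^{-1}\in I}}[a]\bigl(\gamma(hgh^{-1})\bigr)^k\pmod\fP.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We compute the norms one embedding $\iota:K\to\overline\Q$ at a time. Each $h\in G$ is the restriction of exactly $k$ embeddings. Fix one of them, and put $F=hf$ and $x=hgh^{-1}$. Then $F(\iota\theta)=0$ and $\iota(\delta_g)=(xF)(\iota\theta)$.

In a), the element $hth^{-1}$ acts trivially on $\cO_L/\fq$. Therefore,
\begin{equation}\label{one-embedding}
\iota(\delta_{tg})=(hth^{-1}xF)(\iota\theta)\equiv(xF)(\iota\theta)=\iota(\delta_g)\pmod\fP.
\end{equation}
Multiplying over all $\iota$ proves a).

In b), Lemma~\ref{ideals} and the assumption $p\nmid\ind(\theta)$ show that $\iota(\delta_g)$ has the same valuation at $\fP$ as the ideal $\fa_x$. If $x\notin I$, this valuation is zero, and (\ref{one-embedding}) with $t=g^{a-1}$ gives $\iota(\delta_{g^a}/\delta_g)\equiv1\pmod\fP$.

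Now let $x\in I$, and let $v\geq1$ be the exponent of $\fq$ in $\fa_x$. The automorphism $x$ acts on $\fq^v/\fq^{v+1}$ as multiplication by $\gamma(x)^v$. This equals $\gamma(x)$, because $v\geq2$ implies $\gamma(x)=1$. Choose $b\in\cO_L$ with residue $[a](\gamma(x))$. For every $c\in\cO_L$, we have $xc-c\in\fq^v$, so
\[
x^ac-c=\sum_{i=0}^{a-1}x^i(xc-c)\equiv b\,(xc-c)\pmod{\fq^{v+1}}.
\]
Applying this to the coefficients of $F$, we obtain
\[
\iota(\delta_{g^a})=(x^aF-F)(\iota\theta)\equiv b\,(xF-F)(\iota\theta)=b\,\iota(\delta_g)\pmod{\fq^{v+1}\cO_{\iota K}}.
\]
Since $\iota(\delta_g)$ has the same valuation as $\fq^v$, it follows that $\iota(\delta_{g^a}/\delta_g)\equiv b\pmod\fP$. Multiplying over all $\iota$ proves b).
\end{proof}

\begin{corollary}\label{rules}
Assume that $\cO_K=\Z[\theta]$. Let $g$ and $g'$ generate the same nontrivial subgroup of $G$.
\begin{enumerate}[label=\alph*)]
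\item We have $\Delta(g')=\pm\Delta(g)$.
\item If $G$ is abelian, then $p\mid\Delta(g)$ if and only if $g\in I_p$.
\item If $G$ is abelian, $p$ is odd, $g\notin I_p$ and $g'g^{-1}\in I_p$, then $\Delta(g')=\Delta(g)$.
\item If $G$ is abelian, $p$ is tamely ramified and $g\in I_p$, then
\[
\frac{\Delta(g')}{\Delta(g)}\equiv\left(\frac{1-\gamma_p(g')}{1-\gamma_p(g)}\right)^n\pmod\fP.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{ideals}, we have $|\Delta(g)|=\Nm(\fa_g)^k$. This gives a) and b). In c), the two integers agree up to sign, are prime to $p$, and are congruent modulo $p$ by Lemma~\ref{congruence}~a). Part d) is a special case of Lemma~\ref{congruence}~b).
\end{proof}

\section{Abelian subfields}\label{abelian-section}

In this section, $K$ is a monogenic field of odd degree $n$, not necessarily Galois, and $\cO_K=\Z[\theta]$. We let $L\subseteq K$ be an abelian field with group $G\neq1$.

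Since $\Q$ has no nontrivial unramified extensions, the groups $I_p$ generate $G$. By class field theory, $I_p$ is a quotient of $\Z_p^\times$. As $\#G$ is odd, it follows that $2$ is unramified in $L$, that every $I_p$ is cyclic, and that the prime-to-$p$ part of $\#I_p$ divides $p-1$.

\begin{lemma}\label{totally-ramified}
If $G$ is cyclic, then some prime is totally ramified in $L$.
\end{lemma}
\begin{proof}
Suppose not. Then no generator of $G$ lies in an inertia group. Let $\ell$ be a prime dividing $\#G$. The Sylow $\ell$-subgroup of $G$ is cyclic and the inertia groups generate $G$, so this Sylow subgroup is contained in some $I_p$. By Corollary~\ref{rules}~c), inverting the $\ell$-component of a generator $g$ of $G$ does not change $\Delta(g)$. Doing this for each $\ell$ in turn gives $\Delta(g^{-1})=\Delta(g)$, which contradicts Lemma~\ref{sign}.
\end{proof}

\begin{lemma}\label{one-mod-four}
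If $\ell\equiv1\pmod4$ is prime, then $G\not\cong C_\ell\times C_\ell$.
\end{lemma}
\begin{proof}
Otherwise, $G=I_{p_1}\times I_{p_2}$ for two odd primes $p_1,p_2$ with inertia groups of order $\ell$. Choose $a$ with $a^2\equiv-1\pmod\ell$, and put
\[
\rho(g)=\Delta(g^a)/\Delta(g)\in\{\pm1\}\qquad\textnormal{for }g\neq1.
\]
If $g\notin I_{p_i}$ and $t\in I_{p_i}$, then Lemma~\ref{congruence}~a) and Corollary~\ref{rules}~b) show that $\rho(tg)\equiv\rho(g)\pmod{p_i}$, so $\rho(tg)=\rho(g)$. For $g=(x,y)$ with $x,y\neq1$, we therefore have
\[
\rho(x,y)=\rho(x^a,y)=\rho(x^a,y^a).
\]
Hence, $\Delta(g^{-1})/\Delta(g)=\rho(g^a)\rho(g)=1$, which contradicts Lemma~\ref{sign}.
\end{proof}

This argument does not apply to $\ell\equiv3\pmod4$. To cover all $\ell$, we add an auxiliary cyclic factor and use the distribution relation for cyclotomic numbers.

\begin{lemma}\label{auxiliary}
Let $\ell$ and $q$ be odd primes with $q\equiv1\pmod4$ and $\left(\frac{\ell}{q}\right)=-1$. Then $G\not\cong C_\ell\times C_\ell\times C_q$.
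\end{lemma}
\begin{proof}
Suppose that $G=C_\ell\times C_\ell\times C_q$. For any subgroup $J_0$ of order $\ell$, the quotient $G/J_0$ is cyclic. By Lemma~\ref{totally-ramified} for the field $L^{J_0}$, some inertia group surjects onto $G/J_0$. Being cyclic, it has the form $J\times C_q$ with $J\neq J_0$ of order $\ell$. Using this twice, we find odd primes $p_1,p_2$ with
\[
I_{p_1}=J_1\times C_q,\qquad I_{p_2}=J_2\times C_q,\qquad J_1\neq J_2.
\]
The prime $p_1$ is tamely ramified. Indeed, $p_1=\ell$ would imply $\ell\equiv1\pmod q$, and $p_1=q$ would imply $q\equiv1\pmod\ell$. In both cases, we would get $\left(\frac{\ell}{q}\right)=1$, in the second by quadratic reciprocity.

Let $t$ generate $J_1$ and let $s$ generate $C_q$. Then $\omega=\gamma_{p_1}(t)$ has order $\ell$ and $\zeta=\gamma_{p_1}(s)$ has order $q$. Let $i$ range over $(\Z/\ell\Z)^\times$ and $j$ over $(\Z/q\Z)^\times$. By Corollary~\ref{rules}~c) at $p_2$, the integer $\Delta(t^is^j)$ does not depend on $j$. By Corollary~\ref{rules}~d) at $p_1$, neither does $(1-\omega^i\zeta^j)^n\in\overline\F_{p_1}$. Hence,
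\[
\kappa=\prod_i(1-\omega^i\zeta^j)^n=\left(\frac{1-\zeta^{\ell j}}{1-\zeta^j}\right)^n
\]
does not depend on $j$. Taking $j=1$ and using Corollary~\ref{rules}~d) again, we see that $\kappa$ is the residue of $\Delta(s^\ell)/\Delta(s)=\pm1$.

Now multiply over $j=\ell^u$ with $0\leq u<(q-1)/2$. The product telescopes, and $\ell^{(q-1)/2}\equiv-1\pmod q$, so
\[
\kappa^{(q-1)/2}=\left(\frac{1-\zeta^{-1}}{1-\zeta}\right)^n=(-\zeta^{-1})^n=-1.
\]
Here, we used that $n$ is an odd multiple of $q$. But the left-hand side is $1$ because $(q-1)/2$ is even. As $p_1$ is odd, this is a contradiction.
\end{proof}

\section{A criterion for the degree}\label{criterion-section}

We will use the following consequence of \cite[Theorem 1.2]{HP21}. That theorem states that if $d$ is a proper divisor of $p-1$ and $A,B\subseteq\F_p$ satisfy $A+B\subseteq\mu_d\cup\{0\}$, then $\#A\cdot\#B\leq d+\#(B\cap(-A))$.

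\begin{theorem}[Hanson--Petridis]\label{hp}
Let $p$ be a prime, let $d\mid p-1$ and $c\in\F_p^\times$, and let $U,V\subseteq\F_p$ satisfy $v-u\in c\mu_d$ for all $u\in U$ and $v\in V$. If $\#U\cdot\#V>d$, then $d=p-1$.
\end{theorem}

To deduce this form, take $A=c^{-1}V$ and $B=-c^{-1}U$. Then $B\cap(-A)$ is empty.

Next, we describe the part of a finite group that is controlled by its order. For related results on groups of typical order, see Bertram \cite{Ber76}.

\begin{definition}
Let $n$ be odd. A prime $q\mid n$ is \emph{passive} if $q^2\nmid n$ and no prime power $\ell^i>1$ dividing $n$ is congruent to $1$ modulo $q$. It is \emph{isolated} if it is passive and $\gcd(q-1,n)=1$. We denote by $n_0$ the quotient of $n$ by the product of its passive primes.
\end{definition}

\begin{lemma}\label{groups}
Let $\Gamma$ be a group of odd order $n$. Then
\[
\Gamma=Z\times(W\rtimes\Gamma_0),
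\]
where $\#\Gamma_0=n_0$ and $Z\times W$ is cyclic of order $n/n_0$. Every isolated prime divides $\#Z$, and no nontrivial element of $W$ is fixed by $\Gamma_0$. The commutator subgroup $\Gamma_0'$ is normal in $\Gamma$.
\end{lemma}
\begin{proof}
By the Feit--Thompson theorem \cite{FT63}, the group $\Gamma$ is solvable. Its chief factors therefore have the form $\F_\ell^i$ with $\ell^i\mid n$. A passive prime $q$ does not divide
\[
\#\GL_i(\F_\ell)=\ell^{i(i-1)/2}\prod_{j=1}^i(\ell^j-1).
\]
Hence, a Sylow $q$-subgroup centralizes every chief factor. The intersection of the centralizers of the chief factors is the Fitting subgroup, which is nilpotent and normal. It follows that the Sylow $q$-subgroup is normal in $\Gamma$.

Let $Z$ be the product of those Sylow subgroups for passive primes that are central, and let $W$ be the product of the others. The group $Z\times W$ is a cyclic normal Hall subgroup. By the Schur--Zassenhaus theorem, it has a complement $\Gamma_0$.

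If $q$ is isolated, then $\Gamma$ acts trivially on its Sylow $q$-subgroup, so $q\mid\#Z$. Each Sylow subgroup of $W$ has prime order and carries a nontrivial action of $\Gamma_0$, so it has no nontrivial fixed element. Finally, the automorphism group of $Z\times W$ is abelian. Thus, $\Gamma_0'$ centralizes $Z\times W$ and is normal in $\Gamma$.
\end{proof}

\begin{theorem}\label{criterion}
Let $n$ be an odd composite number with the following properties:
\begin{enumerate}[label=\alph*)]
\item For each prime $\ell$ with $\ell^2\mid n$, there is an isolated prime $q\equiv1\pmod4$ with $\left(\frac{\ell}{q}\right)=-1$.
\item There is an isolated prime $r\geq8n_0\cdot n/\varphi(n)$.
\end{enumerate}
If there is a monogenic Galois field of degree $n$, then there is a prime $p$ with $r\mid p-1$ and $p-1\mid2n$.
\end{theorem}
\begin{proof}
Let $K$ be such a field, with $\cO_K=\Z[\theta]$. Decompose $\Gamma=\Gal(K|\Q)$ as in Lemma~\ref{groups}, and put $z=\#Z$. Let $L$ be the fixed field of $\Gamma_0'$. Its Galois group is
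\[
G=W\rtimes A\qquad\textnormal{with}\qquad A=Z\times\Gamma_0/\Gamma_0',
\]
and we have
\begin{equation}\label{exponent}
\#A\cdot[K:L]=zn_0.
\end{equation}

First, we show that $A=\Gal(L^W|\Q)$ is cyclic. If not, it has a quotient $C_\ell\times C_\ell$, so $\ell^2\mid n$. The prime $q$ from a) divides $z$, so $A$ has a quotient $C_\ell\times C_\ell\times C_q$. This contradicts Lemma~\ref{auxiliary}.

By Lemma~\ref{totally-ramified}, some prime $p$ is totally ramified in $L^W$. The prime-to-$p$ part of $\#A$ divides $p-1$, and $r\mid\#A$, so either $p=r$ or $r\mid p-1$. If $p=r$, then $\#A/r$ divides $\gcd(r-1,n)=1$. The solvable group $\Gamma_0$ is then trivial, hence so is $W$, and $n=r$. As $n$ is composite, we conclude that $r\mid p-1$. Since $r$ is passive, this implies $p\nmid n$. In particular, $p$ is tamely ramified in $L$ and $\#A\mid p-1$.

Let $(I,\gamma)$ be the inertia group and the tame character of $p$ in $L$. The group $I$ is cyclic and surjects onto $A$. Its subgroup $I\cap W$ is centralized by $I$, hence fixed by $A$, and therefore trivial. Thus, $I\to A$ is an isomorphism, and $\gamma$ is an injection $I\to\F_p^\times$. Since $Z$ is a normal Hall subgroup of $G$ and $z\mid\#I$, we have $Z\subseteq I$.

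Let $g$ generate $I$. We claim that
\begin{equation}\label{normalizer}
\{h\in G\mid hgh^{-1}\in I\}=I.
\end{equation}
If $hgh^{-1}\in I$, then $hgh^{-1}=g$, because the two elements have the same image in $A$. The only element of $W$ that commutes with $g$ is the identity. Since $G=WI$, it follows that $h\in I$.

Write $g=g_0s$, where $s$ generates $Z$ and the order of $g_0$ is prime to $z$. Put $\xi=\gamma(g_0)$. For any generator $s'$ of $Z$, we have $g_0s'=g^a$ for some $a\geq1$ prime to $\#I$. The element $g^{a-1}=s's^{-1}$ is central in $G$ and lies in $I$, so Lemma~\ref{congruence}~b) applies. Together with Corollary~\ref{rules}~a), (\ref{exponent}) and (\ref{normalizer}), it gives
\[
\pm1=\frac{\Delta(g^a)}{\Delta(g)}\equiv\left(\frac{1-\xi\gamma(s')}{1-\xi\gamma(s)}\right)^{zn_0}\pmod\fP.
\]
Put $d=\gcd(2zn_0,p-1)$ and $c=1-\gamma(g)\neq0$. Then $\mu_z\subseteq\mu_d$, and we have shown that
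\begin{equation}\label{coset}
1-\xi x\in c\mu_d\qquad\textnormal{for all }x\in\F_p^\times\textnormal{ of order }z.
\end{equation}

Finally, we construct a difference set. Split $\mu_r$ into two disjoint sets $U_0$ and $V$ of sizes $(r-1)/2$ and $(r+1)/2$. Let
\[
U=\{\xi uy\mid u\in U_0\textnormal{ and }y\in\F_p^\times\textnormal{ of order }z/r\}.
\]
For $u\in U_0$ and $v\in V$, the quotient $u/v$ has order $r$. As $z$ is squarefree, $(u/v)y$ has order $z$. By (\ref{coset}),
\[
v-\xi uy=v\bigl(1-\xi(u/v)y\bigr)\in c\mu_d.
\]
Using $\varphi(z)/z\geq\varphi(n)/n$ and assumption b), we have
\[
\#U\cdot\#V=\frac{r^2-1}{4}\,\varphi(z/r)=\frac{r+1}{4}\,\varphi(z)>2zn_0\geq d.
\]
Theorem~\ref{hp} now shows that $p-1=d$, which divides $2n$.
\end{proof}

\begin{example}
Let $r\geq43$ be a prime that is not congruent to $1$ modulo $3$ or modulo $7$. For $n=21r$, we have $n_0=3$, and the assumptions of the theorem hold. If none of $2r+1$, $6r+1$, $14r+1$, $42r+1$ is prime, then no Galois field of degree $21r$ is monogenic. This includes the fields with group $(C_7\rtimes C_3)\times C_r$.
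\end{example}

\section{Typical degrees}\label{density-section}

We now show that Theorem~\ref{criterion} applies to almost all odd $n$. The standard estimates used here (the Brun--Titchmarsh and Tur\'an--Kubilius inequalities, and Mertens' estimates) can be found in \cite{Ten15}.

\begin{lemma}\label{typical}
All but $o(X)$ of the odd integers $n\leq X$ satisfy the assumptions of Theorem~\ref{criterion} with some $r>\log X$.
\end{lemma}
\begin{proof}
Put $\lambda=\log\log X$. By the Brun--Titchmarsh inequality and partial summation, the sum of $1/q$ over the primes $q\leq X$ with $q\equiv1\pmod s$ is $O(\lambda/s)$, uniformly in the prime $s$. Hence, uniformly in $y\geq2$,
\begin{equation}\label{triples}
\#\{(n,s,q)\mid n\leq X,\ s\textnormal{ and }q\textnormal{ prime},\ s>y,\ s\mid q-1,\ sq\mid n\}\ll\sum_{s>y}\frac{X\lambda}{s^2}\ll\frac{X\lambda}{y}.
\end{equation}

Fix $w\geq3$, and let $X$ be large in terms of $w$. We discard the following odd integers $n\leq X$:
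\begin{enumerate}[label=\alph*)]
\item Those that are not composite. There are $o(X)$ of them.
\item Those divisible by a powerful number greater than $w$. There are $O(X/\sqrt w)$ of them.
\item Those divisible by primes $s>\lambda^2$ and $q\equiv1\pmod s$. By (\ref{triples}), there are $O(X/\lambda)$ of them.
\item Those for which the sum of $\log q$ over the primes $q\leq\lambda^2$ dividing $n$ exceeds $\lambda/2$. The mean of this sum is $O(\log\lambda)$, so there are $O(X\log\lambda/\lambda)$ of them.
\end{enumerate}
For each remaining $n$, every prime factor greater than $\lambda^2$ is passive. It follows that $n_0\leq w(\log X)^{1/2}$. Since $n/\varphi(n)\ll\lambda$, we obtain
\begin{equation}\label{small-part}
8n_0\cdot n/\varphi(n)\leq\log X.
\end{equation}

Let $\ell\leq w$ be an odd prime and put $y=w^2$. Consider the set $\mathcal P_\ell$ of primes $q\equiv1\pmod4$ such that $\left(\frac{q}{\ell}\right)=-1$ and $q-1$ has no odd prime factor $s\leq y$. It is a union of residue classes to a fixed modulus, and its density among the primes is
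\[
\delta=\frac14\prod_{\substack{3\leq s\leq y\textnormal{ prime}\\s\neq\ell}}\frac{s-2}{s-1}\gg\frac1{\log y}.
\]
The sum of $1/q$ over $q\in\mathcal P_\ell$ with $\log X<q\leq X$ is asymptotic to $\delta\lambda$. By the Tur\'an--Kubilius inequality, all but $o(X)$ integers $n\leq X$ have at least $\delta\lambda/2$ prime factors $q\in\mathcal P_\ell$ with $q>\log X$.

If $n$ was not discarded, these primes are passive. If one of them is not isolated, then $q-1$ and $n$ have a common prime factor $s$, and $s>y$ because $n$ is odd. An integer $n$ for which none of them is isolated thus contributes at least $\delta\lambda/2$ triples to (\ref{triples}). There are $O(X\log y/y)$ such integers.

Summing over $\ell\leq w$, we see that with at most
\[
O\left(\frac{X}{\sqrt w}+\frac{X\log w}{w}\right)+o(X)
\]
exceptions, an odd integer $n\leq X$ is not discarded and has an isolated prime factor $q>\log X$ in each of the sets $\mathcal P_\ell$. Such an $n$ satisfies assumption a) of Theorem~\ref{criterion}, because $\ell^2\mid n$ implies $\ell\leq w$ and because $\left(\frac{\ell}{q}\right)=\left(\frac{q}{\ell}\right)$. By (\ref{small-part}), it satisfies assumption b) with the isolated prime in $\mathcal P_3$ as $r$. The implied constant does not depend on $w$, so letting $w\to\infty$ completes the proof.
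\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In \cite{EW80}, Erd\H{o}s and Wagstaff prove the following. For every $\varepsilon>0$, there is a number $T$ such that for all $x>T$, fewer than $\varepsilon x$ integers $m\leq x$ have a divisor $p-1>T$ with $p$ prime.

Let $n\leq X$ be the degree of a monogenic Galois field, with $n$ odd. Unless $n$ is one of the $o(X)$ exceptions in Lemma~\ref{typical}, Theorem~\ref{criterion} shows that $2n$ has a divisor $p-1>\log X$ with $p$ prime. For large $X$, this holds for fewer than $2\varepsilon X$ integers $n\leq X$.
\end{proof}

\section{Nilpotent groups}\label{nilpotent-section}

\begin{proof}[Proof of Theorem~\ref{prime-power}]
The field $\Q(\zeta_p+\zeta_p^{-1})$ has ring of integers $\Z[\zeta_p+\zeta_p^{-1}]$. Conversely, let $K$ be a monogenic Galois field of degree $n$ with group $G$. By Theorem~\ref{gras}, we can assume $n\geq\ell^2\geq25$. Every noncyclic $\ell$-group has a quotient $C_\ell\times C_\ell$, so $G$ is cyclic by Lemma~\ref{one-mod-four}. We apply section~\ref{invariants-section} with $L=K$.

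By Lemma~\ref{totally-ramified}, there is a totally ramified prime. Let $p$ be any such prime. If $p=\ell$, then $\gamma_p$ is trivial, and Lemma~\ref{congruence}~b) with $a=2$ gives $\pm1\equiv2^n\equiv2\pmod\ell$. This is impossible for $\ell\geq5$. Hence, $p$ is tamely ramified and $2n\mid p-1$.

By Corollary~\ref{rules}~a) and d), the elements $1-x$ with $x\in\F_p^\times$ of order $n$ lie in a single coset of $\mu_{2n}$. Split $\mu_n$ into disjoint sets $U$ and $V$ that consist of $(\ell-1)/2$ and $(\ell+1)/2$ cosets of $\mu_{n/\ell}$, respectively. For $u\in U$ and $v\in V$, the quotient $u/v$ has order $n$, so $v-u=v(1-u/v)$ lies in that coset of $\mu_{2n}$. Since
\[
\#U\cdot\#V=\frac{n^2}{4}\left(1-\frac1{\ell^2}\right)\geq\frac{6n^2}{25}>2n,
\]
Theorem~\ref{hp} shows that $p=2n+1$.

Suppose that some prime $p'\neq p$ ramifies. We have just seen that it is not totally ramified. Its inertia group therefore contains an element $t$ of order $\ell$, but no generator of $G$. By Corollary~\ref{rules}~c), we have $\Delta(tg)=\Delta(g)$ for every generator $g$. Let $\omega=\gamma_p(t)$, and let $\chi$ be the Legendre symbol modulo $p$, so that $\chi(y)\equiv y^n$. Corollary~\ref{rules}~d) gives
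\[
\chi\bigl((1-x)(1-\omega x)\bigr)=1\qquad\textnormal{for all }x\textnormal{ of order }n.
\]
The nonzero squares in $\F_p$ form the group $\mu_n$, and all but $n/\ell$ of them have order $n$. Hence,
\[
\sum_{y\in\F_p}\chi\bigl((1-y^2)(1-\omega y^2)\bigr)\geq2n\left(1-\frac2\ell\right)\geq\frac{6n}{5}.
\]
The quartic polynomial in this sum has distinct roots, so Weil's bound \cite[Theorem 5.41]{LN97} shows that the sum is at most $3\sqrt{2n+1}$. This is a contradiction for $n\geq25$.

Thus, $K$ is an abelian field of degree $(p-1)/2$ that is ramified only at $p$. By the Kronecker--Weber theorem, $K=\Q(\zeta_p+\zeta_p^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent}]
Put $M=\ind(\theta)$. Choose Galois fields $\Q=L_0\subset L_1\subset\cdots\subset L_m=L$ such that $\Gal(L_i|L_{i-1})$ is central in $\Gal(L_i|\Q)$ and has prime order $\ell_i\geq5$.

Fix $i$, write $\ell=\ell_i$, and let $\sigma$ generate $\Gal(L_i|L_{i-1})$. We apply section~\ref{invariants-section} to $L_i\subseteq K$. By Lemma~\ref{ideals}, we have $\Delta(\sigma^2)/\Delta(\sigma)=A/B$ with integers $A$ and $B$ that divide $M^2$. Consider the integer
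\[
R_i=\Nm_{\Q(\zeta_\ell)|\Q}\bigl(A-B(1+\zeta_\ell)^n\bigr).
\]
Since $\ell\geq5$, the conjugates of $1+\zeta_\ell$ do not all have the same absolute value. Hence, $(1+\zeta_\ell)^n$ is irrational, and
\[
0<|R_i|\leq(2^{n+1}M^2)^{\ell-1}.
\]

Let $p\nmid M$ be ramified in $L_i$ but not in $L_{i-1}$. Its inertia group in $L_i$ is $\langle\sigma\rangle$, and $\gamma_p(\sigma)$ is the residue of a primitive $\ell$-th root of unity. (For $p=\ell$, this residue is $1$.) Since $\sigma$ is central, Lemma~\ref{congruence}~b) gives
\[
A\equiv B\,(1+\gamma_p(\sigma))^n\pmod\fP,
\]
so $p\mid R_i$.

Every prime ramified in $L$ therefore divides $MR_1\cdots R_m$. The bound follows because $\sum_i(\ell_i-1)\leq d-1$. For the last claim, take $L=K$ and $M=1$. By Hermite's theorem, only finitely many fields of degree $n$ are unramified outside a given finite set of primes.
\end{proof}

\begin{thebibliography}{Gra86b}

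\bibitem[Ber76]{Ber76}
E.~A. Bertram. On large cyclic subgroups of finite groups. \emph{Proc. Amer. Math. Soc.} 56 (1976), 63--66.

\bibitem[Cou88]{Cou88}
J.~Cougnard. Conditions n\'ecessaires de monog\'en\'eit\'e. Application aux extensions cycliques de degr\'e premier $l\geq5$ d'un corps quadratique imaginaire. \emph{J. London Math. Soc. (2)} 37 (1988), 73--87.

\bibitem[EG24]{EG24}
J.-H. Evertse and K.~Gy\H{o}ry. Effective reduction theory of integral polynomials of given discriminant, and related topics. 2024. arXiv:2409.02627.

\bibitem[EW80]{EW80}
P.~Erd\H{o}s and S.~S. Wagstaff, Jr. The fractional parts of the Bernoulli numbers. \emph{Illinois J. Math.} 24 (1980), 104--112.

\bibitem[FT63]{FT63}
W.~Feit and J.~G. Thompson. Solvability of groups of odd order. \emph{Pacific J. Math.} 13 (1963), 775--1029.

\bibitem[Ga\'a24]{Gaa24}
I.~Ga\'al. Monogenity and power integral bases: recent developments. \emph{Axioms} 13 (2024), article 429.

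\bibitem[GGr88]{GGr88}
G.~Gras. Non monog\'en\'eit\'e d'anneaux d'entiers. \emph{Publ. Math. Fac. Sci. Besan\c{c}on, Th\'eorie des nombres} (1986/87--1987/88), fascicule 1.

\bibitem[Gra84]{Gra84}
M.-N. Gras. Non monog\'en\'eit\'e de l'anneau des entiers de certaines extensions ab\'eliennes de $\Q$. \emph{Publ. Math. Fac. Sci. Besan\c{c}on, Th\'eorie des nombres} (1983--1984), expos\'e 5.

\bibitem[Gra86a]{Gra86a}
M.-N. Gras. Non monog\'en\'eit\'e de l'anneau des entiers des extensions cycliques de $\Q$ de degr\'e premier $l\geq5$. \emph{J. Number Theory} 23 (1986), 347--353.

\bibitem[Gra86b]{Gra86b}
M.-N. Gras. Condition n\'ecessaire de monog\'en\'eit\'e de l'anneau des entiers d'une extension ab\'elienne de $\Q$. In: \emph{S\'eminaire de th\'eorie des nombres, Paris 1984--85}. Progr. Math. 63. Birkh\"auser, 1986, 97--107.

\bibitem[Gun22]{Gun22}
F.~Gundlach. Malle's conjecture with multiple invariants. 2022. arXiv:2211.16698.

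\bibitem[HP21]{HP21}
B.~Hanson and G.~Petridis. Refined estimates concerning sumsets contained in the roots of unity. \emph{Proc. London Math. Soc. (3)} 122 (2021), 353--358. arXiv:1905.09134.

\bibitem[LN97]{LN97}
R.~Lidl and H.~Niederreiter. \emph{Finite fields}. Second edition. Cambridge University Press, 1997.

\bibitem[MN04]{MN04}
Y.~Motoda and T.~Nakahara. Power integral bases in algebraic number fields whose Galois groups are $2$-elementary abelian. \emph{Arch. Math. (Basel)} 83 (2004), 309--316.

\bibitem[Ser79]{Ser79}
J.-P. Serre. \emph{Local fields}. Graduate Texts in Mathematics 67. Springer, 1979.

\bibitem[Ten15]{Ten15}
G.~Tenenbaum. \emph{Introduction to analytic and probabilistic number theory}. Third edition. Graduate Studies in Mathematics 163. American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
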